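# A short proof of the recurrence criterion for real Rel on tremors of slit tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ospina proved that a tremor of two identical tori glued along a horizontal slit, if it is not a horocycle push, is recurrent under real Rel exactly when the associated rotation number is well approximable. We give a short elementary proof. Necessity follows from the pigeonhole principle applied to one closed geodesic. Sufficiency follows from one cut-and-paste identity.

## 1. Introduction

Let $\mathcal H(1,1)$ be the stratum of genus two translation surfaces with two labelled singularities. Let $\mathcal E\subset\mathcal H(1,1)$ be the locus of double covers of flat tori branched over two points.

The *real Rel flow* $\mathrm{Rel}_t$ fixes absolute periods and adds $(t,0)$ to the period of each path from the first singularity to the second. A surface $X$ is *recurrent* if $\mathrm{Rel}_{t_n}X\to X$ for some $t_n\to+\infty$. Our surfaces have a horizontal slit, and, as in [O1], the singularities are labelled so that positive time lengthens it.

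Let $\mathcal T_M$ be the space of relative cohomology classes on $M$ defined by non-atomic signed transverse measures to the horizontal foliation. For $\beta\in\mathcal T_M$, the *tremor* $\mathrm{trem}_\beta M$ is the endpoint of the path that starts at $M$ and has periods $\mathrm{hol}_M+\tau(\beta,0)$, $0\le\tau\le1$. Tremors were introduced by Chaika, Smillie and Weiss [CSW].

An irrational number $\alpha$ is *well approximable* if $\liminf_{q\to\infty}q\operatorname{dist}(q\alpha,\mathbb Z)=0$.

**Theorem 1.** *Let $M\in\mathcal E$ be horizontally aperiodic and non-minimal, and let $\mathbb R^2/\Lambda$ be the torus it doubly covers. Let $(a,b),(c,d)$ be a basis of $\Lambda$, and let $\beta\in\mathcal T_M$. Then $\alpha=b/d$ is irrational, and:*

1. *If $\beta\notin\mathbb R\,\mathrm dy$, then $\mathrm{trem}_\beta M$ is recurrent if and only if $\alpha$ is well approximable.*
2. *If $\beta\in\mathbb R\,\mathrm dy$, then $\mathrm{trem}_\beta M$ is always recurrent.*

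Part 1 is Ospina's main theorem [O1, Theorem 1.1]. The hypothesis printed there excludes only the nonzero multiples of $\mathrm dy$. The case $\beta=0$ must be excluded too, as part 2 shows. Part 2 is essentially [O1, Lemma 3.3].

**Previous work.** The only earlier proof I know is that of [O1]. It compares two slit presentations of the untremored surface by the area exchange method of [CSW]. Its ingredients are:

- a classification of slits by homology modulo 2;
- continued fraction estimates;
- a case-by-case lower bound for the exchanged area [O1, Lemma 4.2];
- a theorem deducing convergence of surfaces and cocycles from convergence of their tremors [O1, Proposition 4.3 and Lemmas 4.5, 4.6].

The sequel [O2] develops area exchange further in order to describe orbit closures.

**What is new.** The contribution here is the proof, which uses none of these ingredients and works directly on the tremored surface. For necessity (§3), a return of the trajectory produces a good rational approximation by pigeonhole. This replaces all of [O1, §4]. For sufficiency (§4), we compute the returning surfaces exactly, using the twist of Cheung and Masur [CM, §3], whose short proof we include. The return times are essentially those of [O1]. Section 5 recovers the non-divergence statement of [O1] and extends the criterion to every genus.

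## 2. The setting

For $v=(x,y)$, call $y(v)=y$ the *height* of $v$. Write $v\wedge v'=\det(v,v')$ and $u_s(x,y)=(x+sy,y)$.

Suppose the segment $[0,w]$ embeds in two tori $\mathbb R^2/\Lambda_1$ and $\mathbb R^2/\Lambda_2$. Cutting both tori along it and regluing crosswise gives a surface
$$S(\Lambda_1,\Lambda_2,w)\in\mathcal H(1,1).$$
We call the two slit tori its *sheets*.

We use three standard facts about translation surfaces; see [MT] for background.

**(F1)** The surface $S(\Lambda_1,\Lambda_2,w)$ depends continuously on $(\Lambda_1,\Lambda_2,w)$. Bases of the two lattices, together with $w$, are period coordinates.

**(F2)** If $Y_n\to Y$ in a stratum and $Y$ has a nonsingular closed geodesic with holonomy $v$, then for large $n$ the surfaces $Y_n$ have nonsingular closed geodesics with holonomies tending to $v$. To see this, unfold the finite chain of triangles that the geodesic crosses in a triangulation by saddle connections. After a small perturbation, the chain still contains a segment joining identified points of its two ends.

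**(F3)** Each component of the complement of the horizontal saddle connections is either a cylinder of closed horizontal leaves or a minimal component of the horizontal flow.

### The trajectory in coordinates

Let $M$ and $\beta$ be as in Theorem 1. If $\Lambda$ contained a nonzero horizontal vector, $M$ would be horizontally periodic. Hence **height is injective on $\Lambda$**. It follows that $\alpha$ is irrational and that the torus has no closed horizontal leaf, so $M$ has none either.

Since $M$ is not minimal, (F3) shows that its horizontal saddle connections disconnect it. Each of them projects to a horizontal segment joining the two branch points. There is only one such segment $I$, because the torus has no closed horizontal leaf. The double cover is therefore disconnected, hence trivial, over the complement of $I$. Thus $M=S(\Lambda,\Lambda,(\ell,0))$, where $\ell>0$ is the length of $I$.

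The transverse measure defining $\beta$ gives no mass to the leaf containing the slit. By unique ergodicity of irrational rotations, it equals $s_i\,\mathrm dy$ on sheet $i$, for some $s_i\in\mathbb R$. The path $S(u_{\tau s_1}\Lambda,u_{\tau s_2}\Lambda,(\ell,0))$ has periods $\mathrm{hol}_M+\tau(\beta,0)$, so
$$\mathrm{trem}_\beta M=S(u_{s_1}\Lambda,u_{s_2}\Lambda,(\ell,0)).$$

Replace $\Lambda$ and its basis by their images under $u_{s_1}$. This does not change $b$ or $d$. Put $s=s_2-s_1$ and
$$X_L=S(\Lambda,u_s\Lambda,(L,0))\qquad(L>0).$$
Then $\mathrm{Rel}_t\,\mathrm{trem}_\beta M=X_{\ell+t}$ for $t\geq0$, and $s=0$ exactly when $\beta\in\mathbb R\,\mathrm dy$. We must decide whether $X_{L_n}\to X_\ell$ for some $L_n\to\infty$.

### The Diophantine condition

Let $T=\mathbb R^2/\Lambda$ and let $A$ be its area. For $v=q(a,b)-p(c,d)\in\Lambda$ we have $y(v)=(q\alpha-p)d$ and $|v\wedge(c,d)|=|q|A$. As $|v|\to\infty$ with $y(v)$ bounded, the second identity gives $|v|\,|d|\sim|q|A$. Hence
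$$|v|\,|y(v)|\sim A\,|q|\,|q\alpha-p|.\tag{1}$$

Since $\Lambda$ is discrete and has no nonzero horizontal vector, any sequence in $\Lambda\setminus\{0\}$ with $|v|\,|y(v)|\to0$ satisfies $|v|\to\infty$ and $y(v)\to0$. Therefore
$$\alpha\text{ is well approximable}\iff\inf_{v\in\Lambda\setminus\{0\}}|v|\,|y(v)|=0.\tag{2}$$

## 3. Recurrence implies good approximation

Assume that $s\ne0$ and that $X_{L_n}\to X_\ell$ with $L_n\to\infty$. Throughout this section $n$ is large.

Define $\pi:X_L\to T$ to be the identity on the first sheet and $u_{-s}$ on the second. This map is continuous, since $u_{-s}$ fixes the slit pointwise. It preserves heights of paths and multiplies lengths by at most $1+|s|$.

The group $y(\Lambda)$ is dense in $\mathbb R$, so we can fix a primitive $v_0\in\Lambda$ with height $0<y_0<A/\ell$. The $\Lambda$-translates of a line parallel to $v_0$ are spaced $A/y_0>\ell$ apart horizontally. So some closed geodesic of $T$ with holonomy $v_0$ misses the slit of length $\ell$. Regard it as a geodesic in the first sheet of $X_\ell$.

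By (F2), $X_{L_n}$ has a nonsingular closed geodesic $\gamma_n$ with $\mathrm{hol}(\gamma_n)\to v_0$. It travels upward, and the loop $\pi\gamma_n$ has length at most a constant $D$ independent of $n$.

**Step 1. The total height $h_n$ that $\gamma_n$ gains in the second sheet tends to $0$.**

Let $\lambda_n\in\Lambda$ be the holonomy of the loop $\pi\gamma_n$. By the definition of $\pi$,
$$\mathrm{hol}(\gamma_n)=\lambda_n+(sh_n,0).\tag{3}$$
Since $|\lambda_n|\le D$, the vectors $\lambda_n$ take finitely many values. Their heights tend to $y_0$, and height is injective on $\Lambda$, so eventually $\lambda_n=v_0$. Now (3) gives $sh_n\to0$, and hence $h_n\to0$.

**Step 2. The geodesic $\gamma_n$ visits the second sheet at least $\kappa L_n$ times, where $\kappa>0$ is independent of $n$.**

A complete lift of $\pi\gamma_n$ to the plane is invariant under translation by $v_0$ and stays within distance $D$ of a line parallel to $v_0$. The $\Lambda$-translates of that line meet the $x$-axis in an arithmetic progression of step $A/y_0$. The corresponding translates of the lift meet the axis within $D|v_0|/y_0$ of those points.

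Fix $R>(A+2D|v_0|)/y_0$. Then $\pi\gamma_n$ meets every open subsegment of the slit of length $R$. So $\gamma_n$ crosses the slit at least $\lfloor L_n/R\rfloor$ times. It changes sheet at each crossing, so we may take $\kappa=1/(3R)$.

**Step 3. Pigeonhole.**

Some visit to the second sheet gains a positive height at most $h_n/(\kappa L_n)$. This visit projects to a segment in $T$ of length at most $D$ with both endpoints on the slit. Close it up along the slit. The holonomy $\xi_n\in\Lambda$ of the resulting loop satisfies
$$0<y(\xi_n)\le\frac{h_n}{\kappa L_n},\qquad|\xi_n|\le L_n+D.$$
Hence $|\xi_n|\,y(\xi_n)\to0$. By (2), $\alpha$ is well approximable. ∎

## 4. Good approximation implies recurrence

The next lemma is the Dehn twist of a splitting from [CM, §3]. A version for any number of tori is in [W, Lemma 3.1].

**Lemma 2.** *For $i=1,2$, let $\Lambda_i=\mathbb Zv_i+\mathbb Zz_i$. Let $k\in\mathbb Z$ and $w'=w-k(v_1+v_2)$. Suppose that*
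$$0<w\wedge v_i<z_i\wedge v_i\qquad\text{and}\qquad w'\wedge v_i>0\qquad(i=1,2).$$
*Then $S(\Lambda_1,\Lambda_2,w)=S(\Lambda_1',\Lambda_2',w')$, where*
$$\Lambda_i'=\mathbb Zv_i+\mathbb Z\bigl(z_i-k(v_1+v_2)\bigr).$$

*Proof.* Cut sheet $i$ along the two loops in direction $v_i$ through the endpoints of the slit. Since $0<w\wedge v_i<z_i\wedge v_i$, the sheet falls into two pieces:

- a parallelogram $P_i$ spanned by $v_i$ and $w$;
- a cylinder $C_i$ with core vector $v_i$ and crossing vector $z_i-w$.

In the surface, $P_1$ and $P_2$ are glued along their $w$-sides to form an annulus. Let $\Gamma\subset\mathbb R^2$ be a bi-infinite broken line whose edges are alternately $v_1$ and $v_2$. Since $w\wedge v_i>0$, it meets each line parallel to $w$ exactly once. The annulus is the strip between $\Gamma$ and $\Gamma+w$, modulo translation by $v_1+v_2$. The surface is recovered by attaching $C_i$ to the two boundary edges labelled $v_i$.

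Now $\Gamma+w'=\Gamma+w$, with the same labelled edges. Since $w'\wedge v_i>0$, the same strip is also tiled by parallelograms $P_i'$ spanned by $v_i$ and $w'$. So the same surface is assembled, in the same pattern, from the $P_i'$ and the unchanged cylinders $C_i$. The piece $P_i'\cup C_i$ is a torus slit along $w'$, whose lattice is generated by $v_i$ and $(z_i-w)+w'$. This lattice is $\Lambda_i'$. In both presentations the vertices of $\Gamma$ give the first singularity, so the labels agree. ∎

Suppose that $\alpha$ is well approximable. By (2), there is a sequence of vectors $v=(x,y)\in\Lambda$ with $y>0$ and $|v|y\to0$. We may take them primitive, and we omit the index. Along the sequence, $y\to0$ and $|x|\to\infty$. Put
$$\Lambda_1=\Lambda,\quad\Lambda_2=u_s\Lambda,\qquad v_1=v,\quad v_2=u_sv=v+\eta,\qquad\eta=(sy,0).$$
Complete $v_i$ to a basis $v_i,z_i$ of $\Lambda_i$ with $z_i\wedge v_i=A$. Write $v_i=(x_i,y)$. Far enough along the sequence, $x_1$ and $x_2$ have the same sign $k\in\{\pm1\}$. Set
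$$L=\ell+|x_1|+|x_2|,\qquad w=(L,0),\qquad w'=w-k(v_1+v_2)=(\ell,-2ky).$$
Then
$$0<w\wedge v_i=Ly\to0,\qquad w'\wedge v_i=(\ell+2|x_i|)\,y>0.$$
So Lemma 2 eventually applies.

Since $v_1+v_2=2v_1+\eta=2v_2-\eta$, the new lattice $\Lambda_i'$ is generated by $v_i$ and $z_i+(-1)^ik\eta$. Equivalently, $\Lambda_i'=B_i\Lambda_i$, where $B_i$ is the linear map
$$B_i\xi=\xi+(-1)^ik\,\frac{\xi\wedge v_i}{A}\,\eta.$$
It satisfies $\|B_i-\mathrm{Id}\|=|s|\,|v_i|\,y/A\to0$. By (F1),
$$X_L=S\bigl(B_1\Lambda_1,\,B_2\Lambda_2,\,(\ell,-2ky)\bigr)\longrightarrow S\bigl(\Lambda_1,\Lambda_2,(\ell,0)\bigr)=X_\ell.$$
Since $L\to\infty$, the surface $X_\ell$ is recurrent. Together with §3, this proves part 1 of Theorem 1. ∎

For part 2, let $s=0$ and let $\alpha$ be any irrational. By Hurwitz's theorem, infinitely many reduced fractions $p/q$ satisfy $q|q\alpha-p|<1/\sqrt5$. By (1), these give primitive vectors $v=(x,y)$ with $y>0$, $|v|\to\infty$ and $\limsup|v|y\le A/\sqrt5$. Repeat the construction with these vectors. Lemma 2 still applies, because $\limsup Ly\le2A/\sqrt5<A$. This time $\eta=0$, so $B_i=\mathrm{Id}$, and again $X_L\to X_\ell$. ∎

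## 5. Two complements

The first complement gives [O1, Theorem 1.2].

**Corollary 3.** *If $s\neq0$ and $\alpha$ is not well approximable, the forward real Rel trajectory of $X_\ell$ is neither recurrent nor divergent. An example is $\Lambda=\mathbb Z(1,\sqrt2)+\mathbb Z(0,1)$ with $s=\ell=1$.*

*Proof.* Only non-divergence remains. A saddle connection of $X_L$ projects under $\pi$ to a path with holonomy in $\Lambda$ or in $\pm(L,0)+\Lambda$. This holonomy is nonzero, because $\pi$ preserves heights and preserves the holonomy of horizontal paths. So the saddle connection has length at least
$$\frac{1}{1+|s|}\min\Bigl\{\min_{v\in\Lambda\setminus\{0\}}|v|,\ \operatorname{dist}\bigl((L,0),\Lambda\bigr)\Bigr\}.$$
Horizontal rays are dense in $T$, so this is bounded away from zero along some sequence $L\to\infty$. Surfaces of fixed area whose saddle connection lengths are bounded away from zero lie in a compact subset of the stratum. ∎

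The proof of Theorem 1 also works with more than two sheets.

**Proposition 4.** *Let $\Lambda$ have no nonzero horizontal vector, and define $\alpha$ as before. Let $g\ge2$, and let $s_1,\dots,s_g\in\mathbb R$ be not all equal. Glue the tori $\mathbb R^2/u_{s_i}\Lambda$ along a horizontal slit of length $\ell$, so that crossing the slit upward leads from sheet $i$ to sheet $i+1$ modulo $g$. The resulting surface in $\mathcal H(g-1,g-1)$ is recurrent if and only if $\alpha$ is well approximable.*

*Proof.* After shearing $\Lambda$ and relabelling cyclically, we may assume that $s_1=0$ and all $s_i\ge0$. Fix $j$ with $s_j>0$.

In §3, let $\pi$ be $u_{-s_i}$ on sheet $i$. The term $sh_n$ in (3) becomes $\sum_is_ih_{i,n}$, where $h_{i,n}$ is the height gained in sheet $i$. Step 1 shows that this sum tends to $0$. Its terms are nonnegative, so $h_{j,n}\to0$. Every $g$-th crossing of the slit enters sheet $j$. Steps 2 and 3 therefore apply to that sheet, with $\kappa=1/((g+1)R)$.

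In Lemma 2, let $\Gamma$ have edges $v_1,\dots,v_g$ repeated periodically. The same proof gives the lemma with $\sigma=\sum_iv_i$ in place of $v_1+v_2$. Apply it with $v_i=u_{s_i}v=(x_i,y)$ and $L=\ell+\sum_i|x_i|$. Then
$$Ly\to0,\qquad w'=(\ell,-gky),\qquad w'\wedge v_i=(\ell+g|x_i|)\,y>0.$$
The $i$-th new lattice is the image of the old one under
$$\xi\longmapsto\xi-k\,\frac{\xi\wedge v_i}{A}\,(\sigma-gv_i).$$
This map tends to the identity, because $|\sigma-gv_i|=O(y)$ and $|v_i|y\to0$. Recurrence follows by continuity of the slit construction. ∎
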